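\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}(n)}
\newcommand{\CPIC}{C_{PIC}}
\newcommand{\CPICtwo}{C_{PIC2}}
\newcommand{\W}{\mathcal{N}}

\title{Dimension-free Weitzenb\"ock estimates for nonnegative isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We study whether isotropic curvature controls the Weitzenb\"ock operator on $p$-forms.
    This is classical for $p=2$ in even dimensions. We show that positive isotropic curvature
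    does not determine the sign of the operator when $n$ or $p$ is odd. Our main result is that
    it nevertheless gives a lower bound in every degree: for $n\ge6$ and $p\le n/2$, the operator
    is at least $-C$ times the sum of the $p$ largest Ricci eigenvalues, with $C$ independent
    of $n$ and $p$. No such bound holds for nonnegative sectional curvature. The proof applies
    the invariance of the PIC$_2$ cone under the Hamilton ODE at an extremal curvature operator.
    It follows that a dimension-independent pinching of the isotropic curvature against the
    Ricci curvature makes the Bochner technique work in all degrees. It also follows that the
    scalar curvature comparison of Llarull and Goette--Semmelmann holds, up to a universal
    factor, for targets with nonnegative complex sectional curvature. Whether the latter
    condition makes the Weitzenb\"ock operator nonnegative is not decided here.
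\end{abstract}

\section{Introduction}
\label{sec:intro}

For an algebraic curvature operator $R$ on $\mathbb R^n$, $n\ge4$, an orthonormal four-frame, and
$\lambda,\mu\in[-1,1]$, put
\begin{equation}\label{eq:Phi}
    \Phi_{\lambda,\mu}(R)=R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}
    -2\lambda\mu R_{1234}.
\end{equation}
One calls $R$ \emph{weakly PIC} if $\Phi_{1,1}(R)\ge0$ for all frames, and \emph{PIC} if this is
always strict. It is \emph{weakly PIC$_2$} if $\Phi_{\lambda,\mu}(R)\ge0$ for all frames and all
$\lambda,\mu$. The last condition is equivalent to nonnegative complex sectional curvature, that is,
to $R(z,w,\bar z,\bar w)\ge0$ for all $z,w\in\mathbb C^n$ \cite[Ch.~7]{BrendleBook}. Write $\CPIC$
and $\CPICtwo$ for the two closed cones, and $I$ for the curvature operator of the unit sphere.

The \emph{Weitzenb\"ock operator} $\W_p(R)$ is the curvature term in the formula
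$dd^*+d^*d=\nabla^*\nabla+\W_p(R)$ on $p$-forms. It is linear in $R$, and $\W_p(I)=p(n-p)$. The
Hodge star identifies $\W_p$ with $\W_{n-p}$. Gallot--Meyer \cite{GallotMeyer} proved that $\W_p$
is positive when $R$ is. Petersen--Wink \cite{PetersenWink} weakened the hypothesis to
$(n-p)$-positivity for $p\le n/2$, and Wink \cite{Wink} has recently gone further. For criteria in
terms of sectional curvature see Bourguignon--Karcher \cite{BourguignonKarcher} and
Li--Matinpour--Petersen \cite{LMP}.

Much less is known for isotropic curvature. Micallef--Wang \cite{MicallefWang} and Seaman
\cite{Seaman} showed that PIC implies $\W_2>0$ when $n$ is even. Other degrees have been treated for
special classes of curvature tensors, such as those of hypersurfaces; see Mercuri--Noronha
\cite{MercuriNoronha} and Labbi \cite{Labbi}. The topology of compact PIC manifolds is by now well
understood through minimal surfaces \cite{MicallefMoore} and Ricci flow
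\cite{Brendle2019,BrendleTsiamis}, but these methods give no pointwise information on $\W_p$. This
paper addresses the question of what isotropic curvature says about $\W_p$ in a general degree.

For a symmetric matrix $A$, let $\nu_p(A)$ be the sum of its $p$ largest eigenvalues. The three
theorems below are derived in Section \ref{sec:overview}.

\begin{theorem}\label{thm:main1}
    Let $1\le p\le n/2$.
    \begin{enumerate}
        \item If $n\ge4$ and $R$ is weakly PIC$_2$, then $\W_p(R)\ge-70\,\nu_p(\Ric(R))$.
        \item If $n\ge6$ and $R$ is weakly PIC, then $\W_p(R)\ge-4330\,\nu_p(\Ric(R))$.
    \end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
    Let $n\ge6$ and $\kappa>0$. Suppose that
    \begin{equation}\label{eq:pinching}
        R-\kappa I\in\CPIC\qquad\text{and}\qquad \Ric(R)\le(1+10^{-4})(n-1)\kappa.
    \end{equation}
    Then $\W_p(R)\ge\frac18p(n-p)\kappa$ for all $p$. If $R-\kappa I\in\CPICtwo$, the number
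    $10^{-4}$ may be replaced by $\frac1{160}$.
\end{theorem}

\begin{theorem}\label{thm:main3}
    Let $M$ and $N$ be closed connected oriented Riemannian manifolds of even dimension $n\ge4$,
    with $\chi(N)\ne0$. Let $f:M\to N$ be a smooth $1$-Lipschitz map of nonzero degree with
    $f^*w_2(N)=w_2(M)$. If $N$ is weakly PIC$_2$, then
    \[
        \Scal_M(x)\le281\,\Scal_N(f(x))\qquad\text{for some }x\in M.
    \]
    If $n\ge6$ and $N$ satisfies \eqref{eq:pinching} at each point, with $\kappa$ depending on the
    point, the same holds with $1$ in place of $281$.
\end{theorem}

Bounding the two-index part of $\W_p$ by the largest eigenvalue of $R$ loses a factor of order $p$
in Theorem \ref{thm:main1}. The point of the theorem is that this loss can be avoided; we have not
tried to optimize the constants. Hypothesis \eqref{eq:pinching} allows $n-1$ negative eigenvalues of
$R$ and sectional curvatures whose ratio grows with $n$ (Remark \ref{rem:example}). Theorem
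\ref{thm:main2} is therefore not covered by the criteria of
\cite{GallotMeyer,PetersenWink,BourguignonKarcher}. Its content is the pointwise inequality, since
the topology of such manifolds is already known. Theorem \ref{thm:main3} should be compared with
the theorems of Llarull \cite{Llarull} and Goette--Semmelmann \cite{GoetteSemmelmann}, which give
the factor $1$ for the round sphere and for targets with nonnegative curvature operator.

Elementary examples show that an error term is unavoidable for PIC, and that sectional curvature
is not enough.

\begin{proposition}\label{prop:examples}
    \begin{enumerate}
        \item Let $2\le p\le n-2$, and suppose that $n$ or $p$ is odd. There is a PIC curvature
        operator $R$ on $\mathbb R^n$ for which $\W_p(R)$ has a negative eigenvalue.
        \item Let $n$ and $p$ be even, with $2\le p\le n/2$. There is a nonzero $R$ with
        nonnegative sectional curvature for which $-\frac{n-p}3\,\nu_p(\Ric(R))$ is an eigenvalue of
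        $\W_p(R)$.
    \end{enumerate}
\end{proposition}

We do not know whether $70$ can be replaced by $0$ in Theorem \ref{thm:main1}(1).

\paragraph{Outline of the argument.}
We fix a $p$-form and choose $R\in\CPICtwo$ making the ratio of $-\W_p(R)$ to $\nu_p(\Ric(R))$ as
large as possible on it. The maximal ratio $\Lambda$ is bounded in three steps.
\begin{enumerate}
    \item[(a)] A sum of squares of cubic expressions in exterior and interior multiplication bounds
    $\Lambda^2$ by terms quadratic in $R$ (Theorem \ref{thm:square}). The cancellation behind it is
    that of Erdahl's $T_2$ condition for fermionic density matrices \cite{Erdahl}. It has been used
    for other estimates by Hastings--O'Donnell \cite{HastingsODonnell} and Christiansen
    \cite{Christiansen}.
    \item[(b)] The cone $\CPICtwo$ is preserved by the Hamilton ODE and by linear changes of
    coordinates. At the maximizer, this removes every quadratic term except $\W_p(R^2)$
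    (Proposition \ref{prop:pic2}). Using the ODE at an extremal curvature tensor goes back to
    Brendle's work on Einstein manifolds \cite{Brendle2010}.
    \item[(c)] The operator $R^2$ is nonnegative but need not satisfy the Bianchi identity. We
    bound $\W_p(R^2)$ by a second extremal argument (Theorem \ref{thm:nonneg}) and an estimate for
    the Ricci contraction of $R^2$ (Theorem \ref{thm:rows}).
\end{enumerate}
The weakly PIC case then follows from a combination of averaged frame inequalities.

Section \ref{sec:prelim} sets up the algebra. Section \ref{sec:overview} states the three
intermediate theorems and deduces Theorems \ref{thm:main1}--\ref{thm:main3}. The intermediate
theorems are proved in Sections \ref{sec:proof1}--\ref{sec:proof3}, and Section \ref{sec:examples}
contains the examples.

\section{Preliminaries}
\label{sec:prelim}

From now on $1\le p\le n/2$ is fixed, and $\nu=\nu_p$.

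\subsection{The Hamilton ODE and the Weitzenb\"ock operator}

We view $\so$ as the skew matrices, with $\langle\xi,\eta\rangle=\frac12\tr(\xi^T\eta)$ and
$x\wedge y=xy^T-yx^T$. Let $\mathcal S$ be the space of symmetric operators on $\so$; the Bianchi
identity is not assumed. Write $T\in\mathcal S$ as $T=\sum t_\alpha\,\xi_\alpha\otimes\xi_\alpha$ in
an orthonormal eigenbasis, and let $T_{ijkl}=\langle T(e_i\wedge e_j),e_k\wedge e_l\rangle$. For a
complex matrix $X$ set
\[
    T*X=\sum_\alpha t_\alpha\,\xi_\alpha X\xi_\alpha^T,\qquad\text{so that}\qquad
    (T*X)_{ik}=\sum_{j,l}T_{ijkl}X_{jl}.
\]
This map is symmetric for the trace pairing and commutes with transposition. Put $\Ric(T)=T*1$, and
let $K_T\in\mathcal S$ be the restriction of $T*$ to $\so$. If $T$ satisfies the Bianchi identity,
then $K_T=T$. In general,
$K_T(x\wedge e_j)_{ik}=T(e_i,x,e_k,e_j)-T(e_i,e_j,e_k,x)$, and hence
\begin{equation}\label{eq:rows}
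    \Ric(T^2)(x,x)=\frac12\sum_{j,k,l}T(x,e_j,e_k,e_l)^2,\qquad \Ric(K_T^2)\le4\Ric(T^2).
\end{equation}

A symmetric matrix $A$ defines an algebraic curvature operator $\widehat A\xi=A\xi+\xi A$. Its
eigenvalues are $a_i+a_j$, $i<j$. Direct computation gives
\begin{equation}\label{eq:hat}
\begin{gathered}
    \tr(T\widehat A)=\tr(A\,\Ric(T)),\qquad (\widehat A)^2\le2\,\widehat{A^2},\\
    \tr(T\widehat A\widehat B)=\tr(AB\,\Ric(T))+\tr(A\,(T*B)).
\end{gathered}
\end{equation}

Set $T^\#=\frac12\sum t_\alpha t_\beta\,[\xi_\alpha,\xi_\beta]\otimes[\xi_\alpha,\xi_\beta]$ and
$Q(T)=T^2+T^\#$. If $R$ is an algebraic curvature operator, then so is $Q(R)$, and
$\Ric(Q(R))=R*\Ric(R)$ \cite{Hamilton1986,BoehmWilking}. We use the theorem of Brendle--Schoen
\cite{BrendleSchoen} that solutions of $\frac{d}{dt}R=Q(R)$ starting in $\CPICtwo$ remain in
$\CPICtwo$.

Let $\varepsilon(v)$ and $\iota(v)$ denote exterior and interior multiplication. A real matrix $A$
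acts on forms by the Lie algebra representation $A\cdot=\sum A_{jk}\,\varepsilon(e_j)\iota(e_k)$.
For $T\in\mathcal S$ define
\[
    \W_p(T)=-\sum_\alpha t_\alpha\,\xi_\alpha\cdot\xi_\alpha\cdot.
\]
For algebraic curvature operators this is the Weitzenb\"ock operator \cite{Poor}. Given a real unit
$p$-form $\omega$, define $\Theta\in\mathcal S$ by
$\langle\Theta\xi,\eta\rangle=\langle\xi\cdot\omega,\eta\cdot\omega\rangle$. Then
\[
    \Theta\ge0,\qquad\langle\W_p(T)\omega,\omega\rangle=\tr(T\Theta).
\]

\subsection{Operators of positive type}

We say that $T\in\mathcal S$ has \emph{positive type} if $T*X\ge0$ for every Hermitian $X\ge0$.
Every $T\ge0$ has positive type. So does every $R\in\CPICtwo$, because
$v^*(R*zz^*)v=R(\bar v,z,v,\bar z)$.

\begin{lemma}\label{lem:positive}
    Let $T$ have positive type, and let $r=\Ric(T)$. Then:
    \begin{enumerate}
        \item $|\tr(X(T*X))|\le\tr(rX^2)$ for every Hermitian $X$;
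        \item $K_T^2\le\frac12\,\widehat{T*r}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $X=\sum x_aP_a$ be a spectral decomposition. The numbers $k_{ab}=\tr(P_a(T*P_b))$ are
    nonnegative and symmetric, so $|\sum k_{ab}x_ax_b|\le\sum k_{ab}x_a^2$. This is (1).

    For (2) we may assume $r>0$, after adding a small multiple of $I$ to $T$. Kadison's inequality
    \cite{Kadison} says that a unital positive linear map $\Psi$ satisfies $\Psi(X)^2\le\Psi(X^2)$
    for Hermitian $X$. Applied to $\Psi(X)=r^{-1/2}(T*X)r^{-1/2}$, it gives $Yr^{-1}Y\le T*X^2$,
    where $Y=T*X$. In an eigenbasis of $r$,
    \[
        \tr Y^2\le\sum_{i,j}\frac{r_i}{r_j}|Y_{ij}|^2=\tr(rYr^{-1}Y)\le\tr\bigl((T*r)X^2\bigr).
    \]
    Now take $X=\sqrt{-1}\,\xi$ with $\xi\in\so$.
\end{proof}

\subsection{The function \texorpdfstring{$\nu$}{nu}}

By Ky Fan's principle, $\nu(A)$ is the maximum of $\tr(A\gamma)$ over symmetric matrices with
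$0\le\gamma\le1$ and $\tr\gamma=p$. Thus $\nu$ is convex, monotone and positively homogeneous, and
its subdifferential $\partial\nu(A)$ is the set of maximizers.

Call $G$ \emph{admissible} if $G=s+G_1$, where $s\ge0$ is a scalar and $G_1\ge0$ has rank at most
$p$. In that case
\begin{equation}\label{eq:admissible}
    \nu(G)=ps+\tr G_1,\qquad \nu(G^2)=ps^2+2s\tr G_1+\tr G_1^2=s\,\nu(G)+\tr(GG_1).
\end{equation}
Every $A\ge0$ has an \emph{admissible majorant} $G\ge A$ with $\nu(G)=\nu(A)$. It is obtained by
raising all eigenvalues below the $p$-th largest to that value.

\begin{lemma}\label{lem:nu}
    Let $G=s+G_1$ be admissible, and put $\Gamma=\nu(G^2)$.
    \begin{enumerate}
        \item If $\gamma\in\partial\nu(G)$, then $\tr(G^2\gamma)=\Gamma$.
        \item If $T$ has positive type and $r=\Ric(T)\le G$, then $\nu(r^2)\le\Gamma$ and
        $\nu(T*r)\le\Gamma$.
        \item Suppose $s>0$, and let $\{e_i\}$ be an eigenbasis of $G$ with eigenvalues $g_i$. If
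        $T\in\mathcal S$ satisfies
        \begin{equation}\label{eq:weighted}
            \sum_{j,k,l}\frac{T(x,e_j,e_k,e_l)^2}{g_j+g_k+g_l}\le a\,\langle Gx,x\rangle
            \qquad\text{for all }x\in\mathbb R^n,
        \end{equation}
        then $\nu(\Ric(T^2))\le\frac83a\,\Gamma$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $\gamma\in\partial\nu(G)$, then $\tr(G_1(1-\gamma))=0$. Hence $G_1\gamma=G_1$, and (1) follows
    from \eqref{eq:admissible}. In (2), the eigenvalues of $r\ge0$ are dominated by those of $G$, so
    $\nu(r^2)\le\Gamma$. Moreover,
    \[
        \nu(T*r)\le\nu(sr+T*G_1)\le s\,\nu(r)+\tr(rG_1)\le\Gamma.
    \]

    For (3), put $h_i=g_i-s\ge0$, and insert
    \[
        1=\frac{3s}{g_j+g_k+g_l}+\frac{h_j+h_k+h_l}{g_j+g_k+g_l}
    \]
    in the first formula of \eqref{eq:rows}. This splits $2\Ric(T^2)=A_1+A_2$, with
    $A_1\le3saG$ and $A_2\ge0$. Next,
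    \[
        \frac{h_j+h_k+h_l}{g_j+g_k+g_l}\le\frac43\cdot\frac{h_i+h_j+h_k+h_l}{g_i+g_j+g_k+g_l}.
    \]
    The symmetries of $T_{ijkl}^2$ permute the four indices transitively. Together with
    \eqref{eq:weighted}, this gives
    \[
        \tr A_2\le\frac{16}3\sum_{i,j,k,l}\frac{h_i\,T_{ijkl}^2}{g_j+g_k+g_l}
        \le\frac{16}3a\tr(GG_1).
    \]
    Hence $2\nu(\Ric(T^2))\le3sa\,\nu(G)+\frac{16}3a\tr(GG_1)\le\frac{16}3a\,\Gamma$.
\end{proof}

\subsection{From weakly PIC to weakly \texorpdfstring{PIC$_2$}{PIC2}}

The averaged inequalities in the first paragraph of the next proof are known; see
\cite[Appendix~A]{Brendle2019} and \cite[Lemma~2.2]{Cho}. We include their derivation.

\begin{lemma}\label{lem:shift}
    Let $n\ge6$ and $R\in\CPIC$. There is a symmetric matrix $D\ge0$ with
    $R+\widehat D\in\CPICtwo$ and $2n\,\nu(D)\le60\,\nu(\Ric(R))$.
\end{lemma}

\begin{proof}
    Write $k_{ij}=R_{ijij}$. Averaging $\Phi_{1,1}\ge0$ over the sign of one vector gives
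    \begin{equation}\label{eq:four}
        k_{ia}+k_{ib}+k_{ja}+k_{jb}\ge0\qquad\text{for distinct }i,j,a,b.
    \end{equation}
    Summing over all quadruples in an index set $J$ with $|J|\ge4$ gives
    $\sum_{i,j\in J}k_{ij}\ge0$. In particular $\Scal\ge0$ and $\Ric\le\frac12\Scal$. Summing over
    $i,j\le4<a,b$ gives $\sum_{i\le4<a}k_{ia}\ge0$. Consequently
    \begin{equation}\label{eq:traces}
        \sum_{i\le4}\Ric_{ii}\ge0,\qquad\sum_{a,b\ge5}k_{ab}\le\Scal.
    \end{equation}
    Finally, summing over $i=1$, $a=2$ and $j,b\ge3$ gives
    \[
        (n^2-7n+14)k_{12}+(n-5)(\Ric_{11}+\Ric_{22})+\Scal\ge0.
    \]
    Since $n^2-7n+14\ge(n-3)(n-4)$, every sectional curvature is at least $-\Scal/(n-3)$.

    Let $\Ric_+$ be the positive part of $\Ric$, and set
    \[
        A=\Ric_++\frac{3\,\Scal}{n-3},\qquad D=\frac{A}{n-4}+\frac{\Scal}{2(n-4)(n-5)}.
    \]
    Then $\sum_{a\ge5}k_{ia}\le A_{ii}$ for $i\le4$. For distinct $a,b\ge5$, apply
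    $\Phi_{1,1}\ge0$ to the four frames
    \[
        \bigl\{e_1,\ \mu e_2\pm\sqrt{1-\mu^2}\,e_a,\ e_3,\ \lambda e_4\pm\sqrt{1-\lambda^2}\,e_b\bigr\}
    \]
    and average over the signs. The result is
    \[
        \Phi_{\lambda,\mu}(R)+(1-\lambda^2)(k_{1b}+\mu^2k_{2b})+(1-\mu^2)(k_{3a}+\lambda^2k_{4a})
        +(1-\lambda^2)(1-\mu^2)k_{ab}\ge0.
    \]
    Now average over $a,b$. By \eqref{eq:traces}, the last three terms contribute at most
    \[
        (1+\lambda^2)(D_{11}+\mu^2D_{22})+(1+\mu^2)(D_{33}+\lambda^2D_{44})
        =\Phi_{\lambda,\mu}(\widehat D).
    \]
    Thus $R+\widehat D\in\CPICtwo$. By \eqref{eq:traces}, $\Ric$ has at most three negative
    eigenvalues, so $\nu(\Ric_+)=\nu(\Ric)$. Since $p\,\Scal\le n\,\nu(\Ric)$, we obtain
    \[
        2n\,\nu(D)\le\frac{2n}{n-4}\Bigl(1+\frac{3n}{n-3}+\frac n{2(n-5)}\Bigr)\nu(\Ric)
        \le60\,\nu(\Ric).\qedhere
    \]
\end{proof}

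\section{Overview of the proof}
\label{sec:overview}

\subsection{A sum of squares}

Fix a real unit $p$-form $\omega$, with associated operator $\Theta$. For $T\in\mathcal S$ define
\begin{equation}\label{eq:E}
    E(T)=\tr\Bigl(\bigl(2T+\widehat{\Ric(T)}-2K_T\bigr)T\Theta\Bigr)-\tr(T^\#\Theta).
\end{equation}
The following inequality is proved in Section \ref{sec:proof1}.

\begin{theorem}\label{thm:square}
    For every $T\in\mathcal S$ and every admissible $G$,
    \[
        \bigl(\tr(\widehat GT\Theta)\bigr)^2\le4\,\nu(G^2)\,E(T).
    \]
\end{theorem}

\subsection{Nonnegative operators}

Section \ref{sec:proof2} contains the proof of the next estimate, in which the Bianchi identity
plays no role.

\begin{theorem}\label{thm:nonneg}
    Let $T\in\mathcal S$, and let $G$ be a symmetric matrix with $0\le T\le\widehat G$ and
    $\Ric(T)\le G$. Then $\W_p(T)\le168\,\nu(G)$.
\end{theorem}

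\subsection{The square of a weakly \texorpdfstring{PIC$_2$}{PIC2} operator}

The last ingredient is established in Section \ref{sec:proof3}.

\begin{theorem}\label{thm:rows}
    Let $R\in\CPICtwo$, and let $G$ be the admissible majorant of $\Ric(R)$. Then
    $\nu(\Ric(R^2))\le\frac{20}3\,\nu(G^2)$.
\end{theorem}

The three theorems combine as follows.

\begin{proposition}\label{prop:pic2}
    Every $R\in\CPICtwo$ satisfies $\tr(R\Theta)\ge-70\,\nu(\Ric(R))$.
\end{proposition}

\begin{proof}
    The set of $R\in\CPICtwo$ with $\nu(\Ric(R))=1$ is compact, because its elements have
    nonnegative sectional curvature and bounded scalar curvature. Let $R$ minimize $\tr(R\Theta)$
    on it, and call the minimum $-\Lambda$. We may assume $\Lambda>0$. Put $r=\Ric(R)$, let $G$ be
    its admissible majorant, and let $\Gamma=\nu(G^2)>0$.

    The convex function $S\mapsto\tr(S\Theta)+\Lambda\nu(\Ric(S))$ is nonnegative on $\CPICtwo$ and
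    vanishes at $R$. Hence there is $\gamma\in\partial\nu(r)$ such that
    \begin{equation}\label{eq:support}
        \tr\bigl((S-R)(\Theta+\Lambda\widehat\gamma)\bigr)\ge0\qquad\text{for all }S\in\CPICtwo.
    \end{equation}
    We have $\nu(G)=\tr(r\gamma)\le\tr(G\gamma)\le\nu(G)$. Therefore $\gamma\in\partial\nu(G)$ and
    $r\gamma=G\gamma$.

    For symmetric $A$ and any $t\in\mathbb R$, the pull-back
    $e^{t\widehat A}Re^{t\widehat A}$ of $R$ by $e^{tA}$ has nonnegative complex sectional
    curvature. Differentiating \eqref{eq:support} at $t=0$ and using \eqref{eq:hat}, we get
    \begin{equation}\label{eq:linear}
        \tr(\widehat AR\Theta)=-\Lambda\bigl(\tr(Ar\gamma)+\tr(\gamma(R*A))\bigr).
    \end{equation}
    Differentiating \eqref{eq:support} along the Hamilton ODE gives
    \begin{equation}\label{eq:ode}
        \tr(Q(R)\Theta)\ge-\Lambda\tr(\gamma(R*r)).
    \end{equation}
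    Since $K_R=R$, formula \eqref{eq:E} reads
    \[
        E(R)=\tr(\widehat rR\Theta)-\tr(Q(R)\Theta)+\tr(R^2\Theta).
    \]
    So \eqref{eq:linear} with $A=r$ and \eqref{eq:ode} give $E(R)\le\tr(R^2\Theta)$. On the other
    hand, \eqref{eq:linear} with $A=G$ and Lemma \ref{lem:nu}(1) give
    $\tr(\widehat GR\Theta)\le-\Lambda\Gamma$. By Theorem \ref{thm:square},
    \begin{equation}\label{eq:key}
        \Lambda^2\Gamma\le4\tr(R^2\Theta).
    \end{equation}

    Let $G'=\frac12R*r+\Ric(R^2)$. Then $\Ric(R^2)\le G'$, and $0\le R^2\le\widehat{G'}$ by Lemma
    \ref{lem:positive}(2). Lemma \ref{lem:nu}(2) and Theorem \ref{thm:rows} give
    $\nu(G')\le\frac{43}6\Gamma$. Theorem \ref{thm:nonneg} now shows that
    $\tr(R^2\Theta)\le1204\,\Gamma$. By \eqref{eq:key}, $\Lambda^2\le4816<70^2$.
\end{proof}

\paragraph{Derivation of Theorem \ref{thm:main1} (the estimate).}
Part (1) is Proposition \ref{prop:pic2}, since $\omega$ was arbitrary. For (2), take $D$ from Lemma
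\ref{lem:shift}, with eigenvalues $d_i$. The eigenvalues of $\W_p(\widehat D)$ are
$\sum_{i\in J,\,j\notin J}(d_i+d_j)$ with $|J|=p$, and
$\Ric(\widehat D)=(n-2)D+\tr D$. Since $p\tr D\le n\,\nu(D)$, both $\W_p(\widehat D)$ and
$\nu(\Ric(\widehat D))$ are at most $2n\,\nu(D)\le60\,\nu(\Ric(R))$. Applying (1) to
$R+\widehat D$ gives
\[
    \W_p(R)\ge-(70\cdot61+60)\,\nu(\Ric(R))=-4330\,\nu(\Ric(R)).
\]

\paragraph{Derivation of Theorem \ref{thm:main2} (pinching).}
By duality we may assume $1\le p\le n/2$. Let $S=R-\kappa I$, and let $\epsilon$ be $10^{-4}$ or
$\frac1{160}$, according to the case. Then
$\nu(\Ric(S))\le\epsilon p(n-1)\kappa\le2\epsilon p(n-p)\kappa$. In both cases Theorem
\ref{thm:main1} gives $\W_p(S)\ge-\frac78p(n-p)\kappa$. Adding $\W_p(\kappa I)=p(n-p)\kappa$
finishes the proof.

\paragraph{Derivation of Theorem \ref{thm:main3} (scalar curvature).}
We use the following facts from \cite{GoetteSemmelmann}. The Dirac operator $\mathcal D$ on
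$SM\otimes f^*SN$, with the Euler grading, has index $\deg(f)\chi(N)$. Moreover
$\mathcal D^2=\nabla^*\nabla+\frac14\Scal_M+\mathcal R$. In orthonormal frames with
$df(e_i)=\mu_i\bar e_i$, the last term is
\[
    \mathcal R(\mu)=\sum_{i<j}\mu_i\mu_j\,c(e_i)c(e_j)\otimes R^{SN}(\bar e_i,\bar e_j),
\]
where $c$ is Clifford multiplication.

Let $R$ be the curvature operator of $N$ at $f(x)$. If all $\mu_i=1$, the fibre is identified with
the complexified exterior algebra, and $\mathcal R$ becomes
$\bigoplus_{q=0}^n\W_q(R)-\frac14\Scal_N$. As $n$ is even, changing the signs of some $c(e_i)$
gives a unitarily equivalent Clifford module. So $\mathcal R(\mu)$ has the same spectrum at every
vertex of $[-1,1]^n$. It is affine in each $\mu_i$, and $|\mu_i|\le1$. Hence, if $\W_q(R)\ge-C\,\Scal_N$ for all $q$,
then $\mathcal R\ge-(C+\frac14)\Scal_N$.

If $N$ is weakly PIC$_2$, then $\nu(\Ric)\le\Scal_N$, so Theorem \ref{thm:main1} allows $C=70$.
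Under \eqref{eq:pinching}, Theorem \ref{thm:main2} allows $C=0$. If
$\Scal_M>(1+4C)\,\Scal_N\circ f$ held everywhere, then $\mathcal D$ would be invertible,
contradicting $\deg(f)\chi(N)\ne0$.

\section{Proof of Theorem \ref{thm:square}}
\label{sec:proof1}

\subsection{The identity}

For real matrices $A$ and $B$, the anticommutation relations give
\begin{equation}\label{eq:car}
    \sum_i\varepsilon(Ae_i)\iota(Be_i)=(AB^T)\cdot,\qquad
    \sum_i\iota(Ae_i)\varepsilon(Be_i)=\tr(A^TB)-(BA^T)\cdot.
\end{equation}
Put $\omega_\alpha=\xi_\alpha\cdot\omega$ and $c_{\alpha\beta}=[\xi_\alpha,\xi_\beta]$, and define
\[
    u_i=\sum_\alpha t_\alpha\,\iota(\xi_\alpha e_i)\,\omega_\alpha,\qquad
    v_i=\sum_\alpha t_\alpha\,\varepsilon(\xi_\alpha e_i)\,\omega_\alpha.
\]
We claim that
\begin{equation}\label{eq:sos}
    \sum_i\bigl(|u_i|^2+|v_i|^2\bigr)=E(T).
\end{equation}
We have $\tr(\xi_\alpha^T\xi_\beta)=2\delta_{\alpha\beta}$ and
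$\xi_\alpha\xi_\beta^T-\xi_\beta\xi_\alpha^T=-c_{\alpha\beta}$, and each $\xi_\alpha$ acts
skew-symmetrically on forms. So \eqref{eq:car} shows that the left-hand side of \eqref{eq:sos}
equals
\[
    2\tr(T^2\Theta)+\langle\omega,L\omega\rangle,\qquad
    L=\sum_{\alpha,\beta}t_\alpha t_\beta\;\xi_\alpha\cdot c_{\alpha\beta}\cdot\xi_\beta\cdot.
\]
Average $L$ with the expression obtained by exchanging $\alpha$ and $\beta$, and commute
$c_{\alpha\beta}$ to the left in both. The cubic terms combine into a commutator, leaving
\[
    L=\sum_{\alpha,\beta}t_\alpha t_\beta\Bigl([\xi_\alpha,[\xi_\alpha,\xi_\beta]]\cdot\xi_\beta\cdot
    +\tfrac12\,c_{\alpha\beta}\cdot c_{\alpha\beta}\cdot\Bigr).
\]
Expanding the double commutator gives
$\sum_\alpha t_\alpha[\xi_\alpha,[\xi_\alpha,\eta]]=-(\widehat{\Ric(T)}-2K_T)\eta$. Therefore
\[
    \langle\omega,L\omega\rangle
    =\tr\bigl((\widehat{\Ric(T)}-2K_T)T\Theta\bigr)-\tr(T^\#\Theta),
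\]
which proves \eqref{eq:sos}.

\subsection{The inequality}

Let $G=s+G_1$ be admissible, and put $A=2s+G_1$. Then $\xi A+G_1\xi=\widehat G\xi$ for $\xi\in\so$.
By \eqref{eq:car},
\[
    \sum_i\Bigl(\langle u_i,\iota(Ae_i)\omega\rangle+\langle v_i,\varepsilon(G_1e_i)\omega\rangle\Bigr)
    =\sum_\alpha t_\alpha\bigl\langle\omega_\alpha,(\xi_\alpha A+G_1\xi_\alpha)\cdot\omega\bigr\rangle
    =\tr(\widehat GT\Theta).
\]
Choose $\{e_i\}$ to be an eigenbasis of $G_1$, with eigenvalues $h_i$. The numbers
$m_i=|\iota(e_i)\omega|^2$ lie in $[0,1]$ and have sum $p$, and
$|\varepsilon(e_i)\omega|^2=1-m_i$. Hence, by \eqref{eq:admissible},
\[
    \sum_i\Bigl(|\iota(Ae_i)\omega|^2+|\varepsilon(G_1e_i)\omega|^2\Bigr)
    =4ps^2+4s\sum_ih_im_i+\sum_ih_i^2\le4\,\nu(G^2).
\]
Theorem \ref{thm:square} now follows from \eqref{eq:sos} and the Cauchy--Schwarz inequality.

\section{Proof of Theorem \ref{thm:nonneg}}
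\label{sec:proof2}

\subsection{The extremal pair}

Fix $\omega$, and consider the convex cone of pairs $(T,G)$ with
\begin{equation}\label{eq:constraints}
    T\ge0,\qquad\widehat G-T\ge0,\qquad G-\Ric(T)\ge0.
\end{equation}
Here $G\ge0$, so the slice $\nu(G)=1$ is compact. Let $(T,G)$ maximize $\tr(T\Theta)$ on this
slice, with maximum $\Lambda$. We must show that $\Lambda\le168$, and may assume $\Lambda>0$.
Passing to the admissible majorant, we may also assume that $G$ is admissible. Put $r=\Ric(T)$,
$K=K_T$ and $\Gamma=\nu(G^2)>0$.

The pair maximizes the concave function $\tr(T\Theta)-\Lambda\nu(G)$ subject to
\eqref{eq:constraints}. These constraints hold strictly at $(I,n\cdot1)$, so Lagrange multipliers
exist \cite[\S5.9]{BoydVandenberghe}. That is, there are $Z,M\ge0$ in $\mathcal S$, a symmetric
matrix $P\ge0$, and $\gamma\in\partial\nu(G)$ such that
\begin{equation}\label{eq:kkt}
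\begin{gathered}
    \Theta+Z=M+\widehat P,\qquad\Ric(M)+P=\Lambda\gamma,\\
    TZ=0,\qquad TM=\widehat GM,\qquad rP=GP.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:TTheta}
    T\Theta=\widehat GM+T\widehat P.
\end{equation}
Also, for every symmetric matrix $A\ge0$,
\begin{equation}\label{eq:dual}
    \tr(\widehat AM)\le\Lambda\nu(A),\qquad\tr(AP)\le\Lambda\nu(A).
\end{equation}

\subsection{The lower bound}

By \eqref{eq:TTheta} and \eqref{eq:hat},
\[
    \tr(\widehat GT\Theta)=\tr(G^2\Ric(M))+\tr(G(M*G))+\tr(GrP)+\tr(P(T*G)).
\]
The second and fourth terms are nonnegative. By \eqref{eq:kkt} and Lemma \ref{lem:nu}(1), the other
two add up to $\Lambda\tr(G^2\gamma)=\Lambda\Gamma$. Theorem \ref{thm:square} therefore gives
\begin{equation}\label{eq:lower}
    \Lambda^2\Gamma\le4E(T).
\end{equation}

\subsection{The upper bound}

Since $T\ge0$, we have $T^\#\ge0$. So \eqref{eq:E} and \eqref{eq:TTheta} give
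\begin{equation}\label{eq:upper}
    E(T)\le\tr\bigl((2T+\widehat r-2K)\widehat GM\bigr)+\tr\bigl((2T+\widehat r-2K)T\widehat P\bigr).
\end{equation}
We will use that $\tr(UVN)^2\le\tr(U^2N)\tr(V^2N)$ for symmetric $U,V$ and $N\ge0$.

\medskip\noindent\textbf{The terms containing $M$.}
From \eqref{eq:hat}, \eqref{eq:dual}, Lemma \ref{lem:positive}(2) and Lemma \ref{lem:nu}(2),
\[
    \tr\bigl((\widehat G)^2M\bigr)\le2\Lambda\Gamma,\qquad
    \tr\bigl((\widehat r)^2M\bigr)\le2\Lambda\Gamma,\qquad
    \tr(K^2M)\le\tfrac12\Lambda\Gamma.
\]
Also $\tr(T\widehat GM)=\tr((\widehat G)^2M)$, because $MT=M\widehat G$. Hence the first trace in
\eqref{eq:upper} is at most $(4+2+2)\Lambda\Gamma$.

\medskip\noindent\textbf{The terms containing $P$.}
For $\delta>0$, let $G_\delta=G+\delta$, with eigenvalues $g_i$. The inequality
$0\le T\le\widehat{G_\delta}$ implies $T(\widehat{G_\delta})^{-1}T\le T$. Evaluate this on
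$x\wedge e_j$ and sum over $j$ to get
\[
    \sum_{j,k,l}\frac{T(x,e_j,e_k,e_l)^2}{g_k+g_l}\le2\,r(x,x)\le2\langle G_\delta x,x\rangle.
\]
So \eqref{eq:weighted} holds with $a=2$. Letting $\delta\to0$ in Lemma \ref{lem:nu}(3), we obtain
$\nu(\Ric(T^2))\le\frac{16}3\Gamma$. By \eqref{eq:dual} and \eqref{eq:rows},
\[
    \tr(T^2\widehat P)\le\tfrac{16}3\Lambda\Gamma,\qquad\tr(K^2\widehat P)\le4\tr(T^2\widehat P).
\]
Thus $\tr((2T-2K)T\widehat P)\le6\tr(T^2\widehat P)\le32\Lambda\Gamma$. Finally, by
\eqref{eq:hat} and Lemma \ref{lem:nu}(2),
\[
    \tr(\widehat rT\widehat P)=\tr(Pr^2)+\tr(P(T*r))\le2\Lambda\Gamma.
\]

Altogether $E(T)\le42\Lambda\Gamma$, and \eqref{eq:lower} gives $\Lambda\le168$. Theorem
\ref{thm:nonneg} follows.

\section{Proof of Theorem \ref{thm:rows}}
\label{sec:proof3}

Work in a common eigenbasis of $r=\Ric(R)$ and $G+\delta$, where $\delta>0$. Their eigenvalues
satisfy $0\le r_i\le g_i$. By Lemma \ref{lem:nu}(3), it suffices to prove \eqref{eq:weighted} for
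$R$ and $G+\delta$ with $a=\frac52$, and then let $\delta\to0$.

\subsection{Two quadratic estimates}

Let $Y$ be a real matrix, with symmetric part $Y_s$ and skew part $Y_a$. We have
\[
    \sum R_{ikjl}Y_{il}Y_{jk}=-\tr\bigl(Y_s(R*Y_s)\bigr)+\tr\bigl(Y_a^T(R*Y_a)\bigr).
\]
Since $K_R=R$, we also have
\[
    \sum R_{ikjl}Y_{ik}Y_{jl}=2\tr\bigl(Y_a^T(R*Y_a)\bigr).
\]
Apply Lemma \ref{lem:positive}(1) to $Y_s$ and $\sqrt{-1}\,Y_a$, and note that
$Y_s^2+Y_a^TY_a=\frac12(YY^T+Y^TY)$. This gives
\begin{equation}\label{eq:quadratic}
    \sum R_{ikjl}Y_{il}Y_{jk}\le\frac12\sum_{i,j}(r_i+r_j)Y_{ij}^2,\qquad
    \sum R_{ikjl}Y_{ik}Y_{jl}\le\sum_{i,j}(r_i+r_j)Y_{ij}^2.
\end{equation}

\subsection{A Gaussian average of complex sectional curvatures}

Fix $x\in\mathbb R^n$, and set
\[
    U_{jkl}=\frac{R(x,e_k,e_j,e_l)}{g_j+g_k+g_l},\qquad
    \Sigma=\sum_{j,k,l}(g_j+g_k+g_l)U_{jkl}^2.
\]
Then $\Sigma$ is the left-hand side of \eqref{eq:weighted}. Let $z$ be a standard complex Gaussian
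vector, so that $\mathbb E\,z_k\bar z_l=\delta_{kl}$. Define
\[
    B=R*zz^*\ge0,\qquad y_j=\sum_{k,l}U_{jkl}(\bar z_kz_l-\delta_{kl}).
\]
Wick's formula gives $\mathbb E\,x^TBx=r(x,x)$, $\mathbb E\,x^TBy=\Sigma$, and
\[
    \mathbb E\,y^*By=\sum r_jU_{jkl}^2+\sum R_{ikjl}U_{ilb}U_{jkb}+\sum R_{ikjl}U_{ibk}U_{jbl}.
\]
Applying \eqref{eq:quadratic} to the last two sums for each fixed $b$, we find
\[
    \mathbb E\,y^*By\le\sum_{j,k,l}\Bigl(r_j+\tfrac12(r_j+r_k)+(r_j+r_l)\Bigr)U_{jkl}^2
    \le\tfrac52\Sigma.
\]
Therefore
\[
    0\le\mathbb E\,\bigl(x-\tfrac25y\bigr)^*B\bigl(x-\tfrac25y\bigr)
    \le r(x,x)-\tfrac45\Sigma+\tfrac25\Sigma.
\]
So $\Sigma\le\frac52r(x,x)$, which completes the proof of Theorem \ref{thm:rows}.

\section{Proof of Proposition \ref{prop:examples}}
\label{sec:examples}

Let $F$ be the Fubini--Study curvature operator on $\mathbb R^{2m}$, $m\ge2$, with sectional
curvatures in $[1,4]$. It is positive definite on $\mathfrak u(m)$ and zero on the orthogonal
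complement. We extend it by zero to $\mathbb R^n\supset\mathbb R^{2m}$. If $\Omega$ is the K\"ahler
form, then $\W_p(F)$ annihilates $\Omega^k$, and also $\Omega^k\wedge e$ for
$e\perp\mathbb R^{2m}$.

Let $g$ denote the complex bilinear extension of the metric. Recall that weakly PIC means
$R(z,w,\bar z,\bar w)\ge0$ whenever $g$ vanishes on the span of $z$ and $w$ \cite{MicallefMoore}.
For such an isotropic pair, let $z_0=z'+z''$ and $w_0=w'+w''$ be the components in
$\mathbb C^{2m}$, split by type. Then $F(z,w,\bar z,\bar w)$ is comparable to $|Y|^2$, where
\[
    Yv=g(w'',v)z'-g(z'',v)w'.
\]

\subsection{The case of even \texorpdfstring{$n$}{n} and odd \texorpdfstring{$p$}{p}}

Let $n=2m+2$, let $e,e'$ be the last two basis vectors, and put
$R=F-\delta\,(e\wedge e')\otimes(e\wedge e')$. By isotropy,
\[
    |\langle z\wedge w,e\wedge e'\rangle|^2
    =|g(z_0,z_0)g(w_0,w_0)-g(z_0,w_0)^2|=|(\tr Y)^2-2\tr Y^2|.
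\]
Hence $R$ is weakly PIC for small $\delta>0$. For $p=2k+1$, the form $\Omega^k\wedge e$ is an
eigenvector of $\W_p(R)$ with eigenvalue $-\delta$. Adding a small positive multiple of $I$ makes
$R$ PIC and keeps this eigenvalue negative.

\subsection{The case of odd \texorpdfstring{$n$}{n}}

Let $n=2m+1$, let $e$ be the last basis vector, and let $P=ee^T$. Consider an isotropic plane on
which $F$ vanishes, and choose its basis so that $z\perp e$. Suppose that $g(w,e)\ne0$. Then
$g(w_0,w_0)\ne0$, so $w'$ and $w''$ are both nonzero. Now $Y=0$ forces $z$ to be a multiple of $w_0$,
which is impossible since $z$ is isotropic and nonzero. Hence the plane is orthogonal to $e$, and
$\widehat P$ vanishes on it.

By compactness, $R=F+\delta(n^{-2}I-\widehat P)$ is PIC for small $\delta>0$. The operator
$\W_p(\widehat P)$ has eigenvalue $2k$ on $\Omega^k$ and eigenvalue $2m-2k$ on $\Omega^k\wedge e$. For
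$2\le p\le n-2$ the relevant one is at least $2$, while $\W_p(n^{-2}I)<1$. So $\W_p(R)$ has a
negative eigenvalue, and (1) is proved.

\subsection{Nonnegative sectional curvature}

For $n=2m$, the operator $F-I$ has nonnegative sectional curvature and $\Ric(F-I)=3$. The form
$\Omega^{p/2}$ is an eigenvector of $\W_p(F-I)$ with eigenvalue $-p(n-p)$. This proves (2).

\begin{remark}\label{rem:example}
    Let $R_0$ be the curvature operator of the bi-invariant metric on $SO(k)$, with
    $n=\binom k2$ and the inner product of Section \ref{sec:prelim}. For Hermitian-orthonormal
    $z,w$ we have $R_0(z,w,\bar z,\bar w)=\frac14|[z,w]|^2\le2$, so $2I-R_0\in\CPICtwo$. Also, $R_0$
    has the eigenvalue $\frac{k-2}4$ with multiplicity $n$. With $\epsilon=10^{-4}$, the operator
    \[
        I+\frac\epsilon4(2I-R_0)+\frac\epsilon2(n-1)\,(e_1\wedge e_2)\otimes(e_1\wedge e_2)
    \]
    satisfies \eqref{eq:pinching} with $\kappa=1$. For large $k$ it has at least $n-1$ negative
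    eigenvalues, and the ratio of its largest to its smallest sectional curvature is of order $n$.
\end{remark}

\end{document}
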